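\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Four--Particle Efimov Effect]{A Short Proof of the
Efimov Effect for Four Particles in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rau and Schulz showed that four identical particles in the plane with
short--range three--body forces have infinitely many bound states if the
three--body subsystems have a virtual level at zero. We give a short and
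self--contained proof. The test function is the pointwise maximum of the
resonance functions of the subsystems, multiplied by a radial cut--off, and the
binding comes from Hardy's inequality applied to their minimum. The proof allows
arbitrary masses and needs only two resonant subsystems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work gives an elementary proof of the Efimov type effect for four particles
in dimension two. It rests on one observation: the maximum of several
zero--energy resonance functions has less kinetic energy than these functions
have together, and the saving is at least the kinetic energy of their minimum.

Efimov \cite{E} discovered that three particles in $\R^3$ with short--range
forces can have infinitely many bound states although no pair is bound. This
happens when at least two pairs have a resonance at zero energy. The first
rigorous proof is due to Yafaev \cite{Y}, and Sobolev \cite{S} found the
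asymptotics of the eigenvalues. The variational proofs of Ovchinnikov and Sigal
\cite{OS} and of Tamura \cite{T} pass through an operator with two distant
resonant wells. The binding produced by such wells was studied by Klaus and Simon
\cite{KS} in dimension three and by Pinchover \cite{P} in dimension four.

For larger particle numbers the effect is often absent, see Gridnev \cite{G} and
Barth, Bitter and Vugalter \cite{BBV1,BBV2}. Nishida \cite{N} predicted that four
bosons in the plane with resonant three--body forces are an exception, with
eigenvalues $E_n$ obeying $\log|E_n|\sim-2(\pi n)^2/27$. The existence of
infinitely many eigenvalues was proved by Rau and Schulz \cite{RS}, and theirs is
the only earlier proof we know of. They glue resonance functions to Green
functions of $-\Delta+\mu^2$ to obtain a test function for the double well in
$\R^4$, and then carry out a Born--Oppenheimer reduction. The energy gain and the
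adiabatic correction have the same order there. Both constants must therefore be
computed, which takes expansions and convolution integrals of Bessel functions as
well as asymptotics for the resonance function and its gradient.

We work directly in the six--dimensional configuration space and, as in the
hyperspherical picture of the physics literature \cite{E,N}, use the distance
$|x|$ from the origin as the slow variable. A resonance function in $\R^4$ decays
like the inverse square of the distance, and $|x|^{-2}$ is exactly the critical
decay for Hardy's inequality in $\R^6$. For this reason the maximum of the
resonance functions gains a fixed amount of energy on every unit interval of
$\log|x|$. The gain on the shell $T<\log|x|<2T$ is thus of order $T$, while the
cost of localizing to this shell stays bounded. No constant has to be computed,
and rough two--sided bounds on the resonance function suffice. The double well
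does not occur, so we do not recover the tunneling estimate of \cite{RS}.

The tools are classical. That a maximum of solutions is a subsolution is a form
of Kato's inequality \cite{K}, and we use a quantitative version of this fact
together with Jacobi's ground state representation. The passage to a
one--dimensional problem in a logarithmic variable also appears in
\cite[Section~3]{RS}. No result of \cite{RS} is used in our proof.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} contains the
main theorem and derives it from Lemmas~\ref{lem:res} and~\ref{lem:eff}. The
energy estimate, Lemma~\ref{lem:eff}, is proved in Section~\ref{sec:energy}, and
the bounds on the resonance function, Lemma~\ref{lem:res}, in
Section~\ref{sec:res}. Appendix~\ref{app:HVZ} recalls why the negative spectrum
is discrete.

\section{Preliminaries}\label{sec:prelim}

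All test functions are real--valued. The letters $c,C$ denote positive constants
that may change from line to line. We write
$\dot H^1(\R^4)=\{u\in L^4:\nabla u\in L^2\}$. This is a Hilbert space with norm
$\norm{\nabla u}_2$ in which $C_c^\infty$ is dense. We use Sobolev's inequality
$\norm{u}_4\le C\norm{\nabla u}_2$ on $\dot H^1(\R^4)$ and Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{\R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{u^2}{|x|^2}\,dx
\end{equation}
on $\dot H^1(\R^4)$ and on $H^1(\R^6)$.

\begin{definition}[Short--Range Potentials]
A real function $V\in L^2(\R^4)$ is \emph{short--range} if, for some
$A,R,\delta>0$,
\[
|V(z)|\le A|z|^{-2-2\delta}\qquad\text{for }|z|>R .
\]
\end{definition}

We may and do assume $R\ge1$ and $\delta<1$. Then
\begin{equation}\label{eq:Vmass}
\int_{|z|<\rho}|V|\,dz\le C\rho^{2-2\delta}\qquad\text{for }\rho\ge 2 .
\end{equation}
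Such a $V$ is the sum of a bounded function and a function of arbitrarily small
$L^2$ norm. By Sobolev's inequality it is form bounded with respect to $-\Delta$
with relative bound zero, and by Fubini's theorem this stays true when further
variables are added. All operators below are defined by their quadratic forms on
$H^1$ and are bounded from below.

\begin{definition}[Virtual Level]
The operator $-\Delta+V$ on $L^2(\R^4)$ has a \emph{virtual level at zero} if it
is nonnegative and $\inf\sigma(-\Delta+(1+\varepsilon)V)<0$ for every
$\varepsilon>0$.
\end{definition}

\subsection{Center of Mass Coordinates}
Consider four particles in $\R^2$ with masses $m_1,\dots,m_4>0$. Their internal
configuration space is the six--dimensional Euclidean space
\[
X=\Bigl\{x\in(\R^2)^4:\ \sum_{i=1}^4m_ix_i=0\Bigr\},
\qquad |x|^2=2\sum_{i=1}^4m_i|x_i|^2 .
\]
With this metric the internal kinetic energy is $-\Delta$. Let $I$ be the set of
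the four triples $\alpha\subset\{1,2,3,4\}$, and put
\[
X_\alpha=\{x\in X:\ x_i=x_j\text{ for all }i,j\in\alpha\}\cong\R^2,
\qquad X^\alpha=X_\alpha^\perp\cong\R^4 .
\]
The orthogonal projection $\pi_\alpha$ onto $X^\alpha$ records the relative
positions within the triple $\alpha$. A function $F$ on $X^\alpha$ is identified
with the function $F\circ\pi_\alpha$ on $X$.

Two different triples overlap and together contain all four particles. Hence
$X_\alpha\cap X_\beta=\{0\}$ for $\alpha\ne\beta$, and by compactness of the unit
sphere there is $\kappa>0$ with
\begin{equation}\label{eq:transversal}
\max\{|\pi_\alpha x|,|\pi_\beta x|\}\ge\kappa|x|
\qquad\text{for }x\in X,\ \alpha\neq\beta .
\end{equation}

Let $V_\alpha$ be a short--range potential on $X^\alpha$ for each $\alpha\in I$,
with common constants $A,R,\delta$. The three--particle and four--particle
operators are
\[
h_\alpha=-\Delta+V_\alpha\ \text{ on }L^2(X^\alpha),\qquad
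H=-\Delta+\sum_{\alpha\in I}V_\alpha\ \text{ on }L^2(X),
\]
and $Q$ denotes the quadratic form of $H$. We speak of \emph{identical bosons} if
the masses are equal and $V_{\sigma\alpha}\circ\sigma=V_\alpha$ for every
permutation $\sigma$, which acts on $X$ by $(\sigma x)_{\sigma(i)}=x_i$.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $h_\alpha\ge0$ for all $\alpha\in I$ and that at least two of these
operators have a virtual level at zero. Then $H$ has infinitely many negative
eigenvalues, and they accumulate at zero. For identical bosons the same holds for
the restriction of $H$ to permutation symmetric functions.
\end{theorem}

\begin{remark}
For equal masses and four copies of one potential, $h_\alpha$ and $H$ become the
operators $h_\alpha^{\mathrm{COM}}$ and $H_{\mathrm{COM}}$ of \cite{RS} when
written in Jacobi coordinates. The short--range condition is unaffected by linear
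changes of variables. Thus Theorem~\ref{thm:main} contains
\cite[Theorem~3.1]{RS}.
\end{remark}

The proof has three steps. \textbf{Step~1} provides a zero--energy solution for
each resonant subsystem.

\begin{lemma}[Resonance Function]\label{lem:res}
Let $V$ be short--range and let $-\Delta+V$ have a virtual level at zero. Then
there is a nonnegative $\varphi\in\dot H^1(\R^4)$ with
\begin{equation}\label{eq:weak}
\int_{\R^4}\bigl(\nabla\varphi\cdot\nabla v+V\varphi v\bigr)\,dz=0
\qquad\text{for all }v\in\dot H^1(\R^4),
\end{equation}
and there are $c,C,R_0>0$ such that
\begin{equation}\label{eq:decay}
c|z|^{-2}\le\varphi(z)\le C|z|^{-2}\qquad\text{for }|z|\ge R_0 .
\end{equation}
\end{lemma}

We call any such $\varphi$ a \emph{resonance function}. It satisfies
\begin{equation}\label{eq:phimass}
\int_{|z|<\rho}\varphi^2\,dz\le C\log\rho\qquad\text{for }\rho\ge2 .
\end{equation}
Let $S\subset I$ be the set of triples with a virtual level. Choose a resonance
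function $\varphi_\alpha$ of $h_\alpha$ for $\alpha\in S$, put $\varphi_\alpha=0$
for $\alpha\notin S$, and define
\[
\Phi(x)=\max_{\alpha\in I}\varphi_\alpha(\pi_\alpha x),\qquad x\in X .
\]
\textbf{Step~2} estimates the energy of $\Phi$ after a radial cut--off.

\begin{lemma}[Effective Radial Energy]\label{lem:eff}
Assume that $S$ has at least two elements. There are $c,C>0$ and $t_0\ge1$ such
that for every nonnegative $f\in C_c^\infty((t_0,\infty))$ the function
$\psi_f(x)=f(\log|x|)\,\Phi(x)$ lies in $H^1(X)$ and
\begin{equation}\label{eq:eff}
Q[\psi_f]\le C\int t\,f'(t)^2\,dt-c\int f(t)^2\,dt .
\end{equation}
\end{lemma}

Granting the two lemmas, \textbf{Step~3} is a scaling argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a nonzero $f_0\in C_c^\infty((1,2))$ with $f_0\ge0$. For $T\ge t_0$ and
$f(t)=f_0(t/T)$, inequality \eqref{eq:eff} reads
\[
Q[\psi_f]\le C\int s\,f_0'(s)^2\,ds-c\,T\int f_0(s)^2\,ds .
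\]
This is negative for large $T$. The choices $T=2^n$ give test functions with
disjoint supports, so $Q$ is negative definite on a space of infinite dimension.
The negative spectrum of $H$ is discrete by Lemma~\ref{lem:HVZ}. By the min--max
principle it consists of infinitely many eigenvalues, and these can only
accumulate at zero.

For identical bosons replace $\varphi_\alpha$ by
$\sum_\sigma\varphi_{\sigma\alpha}\circ\sigma$, which is again a resonance
function of $h_\alpha$. Permutations then merely interchange the four functions
$\varphi_\alpha$. Hence $\Phi$ and all the test functions are symmetric.
\end{proof}

Shorter intervals give a bound on the eigenvalues of the order predicted in
\cite{N}. We do not obtain the predicted constant.

\begin{corollary}
In Theorem~\ref{thm:main} the negative eigenvalues $E_1\le E_2\le\dots$ satisfy
$E_n\le-e^{-Bn^2}$ for some $B>0$ and all $n\ge1$.
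\end{corollary}

\begin{proof}
Let $K\ge t_0$ and move $f_0$ affinely to a function $f_n$ on the interval
$(Kn^2,K(n+1)^2)$, whose length is at least $K(n+1)$. By \eqref{eq:eff},
\[
Q[\psi_{f_n}]\le(n+1)\bigl(C\norm{f_0'}_2^2-cK\norm{f_0}_2^2\bigr)\le-1
\]
for all $n\geq1$, once $K$ is fixed large enough. By \eqref{eq:phimass} we have
$\int_{|x|<\rho}\Phi^2\le C\rho^2\log\rho$, so
$\norm{\psi_{f_n}}_2^2\le Ce^{3K(n+1)^2}$. Apply the min--max principle to the
disjointly supported functions $\psi_{f_1},\dots,\psi_{f_n}$.
\end{proof}

\section{Energy of the Test Function}\label{sec:energy}

We need one integration formula. Write $x=(z,y)\in X^\alpha\oplus X_\alpha$. For
fixed $z$, use polar coordinates in the plane $X_\alpha$ and substitute
$e^{2t}=|z|^2+|y|^2$. This gives, for measurable $g,F\ge0$,
\begin{equation}\label{eq:fubini}
\int_X g(\log|x|)\,F(\pi_\alpha x)\,dx
=2\pi\int_\R g(t)\,e^{2t}\Bigl(\int_{|z|<e^t}F(z)\,dz\Bigr)dt .
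\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
Put $\chi(x)=f(\log|x|)$ and
\[
u_\alpha=\chi\varphi_\alpha,\qquad
\psi=\psi_f=\max_{\alpha\in S}u_\alpha,\qquad
w=\min_{\alpha\in S}u_\alpha .
\]
The $u_\alpha$ are nonnegative and belong to $H^1(X)$. Maxima and minima of $H^1$
functions are in $H^1$, and two $H^1$ functions have the same gradient almost
everywhere on the set where they agree
\cite[Corollary~6.18 and Theorem~6.19]{LL}. Since $S$ has at least two elements,
at each point the maximum and the minimum are attained at two different indices.
Therefore, almost everywhere,
\[
|\nabla\psi|^2+|\nabla w|^2\le\sum_{\alpha\in I}|\nabla u_\alpha|^2 .
\]
For each $\beta\in I$ we also have
$0\le\psi^2-u_\beta^2\le\sum_{\alpha\ne\beta}u_\alpha^2$, and so
\[
V_\beta\psi^2\le V_\beta u_\beta^2+|V_\beta|\sum_{\alpha\ne\beta}u_\alpha^2 .
\]
Adding these inequalities and integrating over $X$ yields
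\begin{equation}\label{eq:key}
Q[\psi]\le
\sum_{\alpha}\int\bigl(|\nabla u_\alpha|^2+V_\alpha u_\alpha^2\bigr)
+\sum_{\alpha\ne\beta}\int|V_\beta|u_\alpha^2
-\int|\nabla w|^2 .
\end{equation}
We treat the three terms in turn. Throughout, $t_0$ is large and no constant
depends on $f$.

\medskip\noindent\textbf{The cost of the cut--off.}
Apply \eqref{eq:weak} with $v=\chi(\cdot,y)^2\varphi_\alpha$ and integrate over
$y\in X_\alpha$. Because
$|\nabla u_\alpha|^2=\varphi_\alpha^2|\nabla\chi|^2
+\nabla\varphi_\alpha\cdot\nabla(\chi^2\varphi_\alpha)$, this gives
\begin{equation}\label{eq:cost}
\int\bigl(|\nabla u_\alpha|^2+V_\alpha u_\alpha^2\bigr)
=\int\frac{f'(\log|x|)^2}{|x|^2}\,\varphi_\alpha^2
\le C\int t\,f'(t)^2\,dt ,
\end{equation}
where the inequality follows from \eqref{eq:fubini} and \eqref{eq:phimass}.

\medskip\noindent\textbf{The other potentials.}
Let $\alpha\ne\beta$ and let $|x|$ be large. By \eqref{eq:transversal}, either
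$|V_\beta|\le C|x|^{-2-2\delta}$ or $\varphi_\alpha\le C|x|^{-2}$ at the point
$x$. In both cases
\[
|V_\beta|\varphi_\alpha^2
\le C\bigl(|x|^{-2-2\delta}\varphi_\alpha^2+|x|^{-4}|V_\beta|\bigr).
\]
Now \eqref{eq:fubini}, together with \eqref{eq:phimass} and \eqref{eq:Vmass},
shows that
\begin{equation}\label{eq:overlap}
\int|V_\beta|u_\alpha^2\le C\int(t+1)\,e^{-2\delta t}f(t)^2\,dt .
\end{equation}

\medskip\noindent\textbf{The gain.}
Fix a closed cap $\Sigma$ of positive measure in the unit sphere of $X$ that
avoids the four planes $X_\alpha$. On the cone over $\Sigma$ we have
$c|x|\le|\pi_\alpha x|\le|x|$ for all $\alpha$. The lower bound in
\eqref{eq:decay} thus gives $w\ge c\chi|x|^{-2}$ on this cone. By Hardy's
inequality \eqref{eq:hardy} in dimension six,
\begin{equation}\label{eq:gain}
\int|\nabla w|^2\ge4\int\frac{w^2}{|x|^2}
\ge c\int_0^\infty f(\log r)^2\,r^{-6}\,r^5\,dr=c\int f(t)^2\,dt .
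\end{equation}

\medskip
Insert \eqref{eq:cost}--\eqref{eq:gain} into \eqref{eq:key}. For large $t_0$ the
terms \eqref{eq:overlap} add up to at most half of the right--hand side of
\eqref{eq:gain}, and \eqref{eq:eff} follows.
\end{proof}

\section{The Resonance Function in $\R^4$}\label{sec:res}

Lemma~\ref{lem:res} is known in sharper forms, see \cite[Section~5.1]{RS}. The
version we need follows from three standard arguments: compactness as in
\cite[Appendix~C]{RS}, Moser's logarithmic test function as in \cite{BP}, and
Agmon's comparison method \cite{A}.

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Let $q(u,v)=\int(\nabla u\cdot\nabla v+Vuv)$ and $q[u]=q(u,u)$. As $V\in L^2$,
this form is continuous on $\dot H^1(\R^4)$. By density, $q[u]\ge0$ on that
space.

\medskip\noindent\textbf{Existence.}
The virtual level provides functions $u_n$ with $\norm{\nabla u_n}_2=1$ and
$\int Vu_n^2<-n/(n+1)$. Along a subsequence, $u_n\to u$ weakly in $\dot H^1$ and,
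by Rellich's theorem, almost everywhere. The squares $u_n^2$ are bounded in
$L^2$, so they converge weakly in $L^2$ to $u^2$. It follows that
$\int Vu^2\le-1$ and $\norm{\nabla u}_2\le1$. Hence $\varphi=|u|$ is nonzero and
$q[\varphi]=q[u]\le0$. So $\varphi$ minimizes $q$, and \eqref{eq:weak} is its
Euler--Lagrange equation.

\medskip\noindent\textbf{Positivity for $|z|>R$.}
On a connected open set where $V$ is bounded, a nonnegative weak solution of
$-\Delta\varphi+V\varphi=0$ is continuous, and by Harnack's inequality it is
either strictly positive or identically zero
\cite[Theorems~8.20 and~8.22]{GT}. This applies to $\{|z|>R\}$. Suppose that
$\varphi$ vanishes there. Take $\zeta\in C_c^\infty$ equal to one on
$\{|z|\le2R\}$, and use $v=\zeta/(\varphi+\varepsilon)$ in \eqref{eq:weak}:
\[
\int\bigl|\nabla\log(1+\varphi/\varepsilon)\bigr|^2
=\int\frac{V\varphi}{\varphi+\varepsilon}\le\int_{|z|\le R}|V| .
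\]
By Sobolev's inequality, $\log(1+\varphi/\varepsilon)$ stays bounded in $L^4$ as
$\varepsilon\downarrow0$. This contradicts $\varphi\ne0$. Hence $\varphi$ is
continuous and strictly positive on $\{|z|>R\}$.

\medskip\noindent\textbf{Decay.}
The functions $b_\pm(z)=|z|^{-2}\mp|z|^{-2-\delta}$ are positive for $|z|>R$ and
satisfy there
\[
-\Delta b_\pm=\pm\delta(2+\delta)|z|^{-4-\delta},\qquad
|Vb_\pm|\le2A|z|^{-4-2\delta}.
\]
We can therefore fix $R_0>R$ so large that
\[
\pm(-\Delta+V)b_\pm\ge0\quad\text{and}\quad|V|\le\tfrac12|z|^{-2}
\qquad\text{for }|z|\ge R_0 .
\]
Modify $b_\pm$ near the origin to make them smooth. Then $b_\pm\in\dot H^1$ and
$\Delta b_\pm\in L^{4/3}$, so $q(b_\pm,v)=\int v\,(-\Delta+V)b_\pm$ for all
$v\in\dot H^1$ by density.

By positivity and continuity there are $c,C>0$ with $cb_-<\varphi<Cb_+$ near the
sphere $|z|=R_0$. Let $g$ be either $\varphi-Cb_+$ or $cb_--\varphi$. Put
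$v=\max\{g,0\}$ for $|z|>R_0$ and $v=0$ elsewhere. Since $g<0$ near the sphere,
$v\in\dot H^1$. Equation \eqref{eq:weak} and the signs of $(-\Delta+V)b_\pm$ give
$q(g,v)\le0$. With Hardy's inequality \eqref{eq:hardy} in dimension four we get
\[
0\ge q(g,v)=q[v]\ge\int\Bigl(|\nabla v|^2-\frac{v^2}{2|z|^2}\Bigr)
\ge\frac12\int|\nabla v|^2 .
\]
Thus $v=0$ for both choices of $g$. This means $cb_-\le\varphi\le Cb_+$ for
$|z|\ge R_0$, which implies \eqref{eq:decay}.
\end{proof}

\appendix
\section{On the Essential Spectrum}\label{app:HVZ}

The following is part of the HVZ theorem. We include the usual localization proof
\cite[Chapter~3]{CFKS} to make clear that it covers our class of potentials.

\begin{lemma}\label{lem:HVZ}
If $h_\alpha\ge0$ for all $\alpha\in I$, then
$\sigma_{\mathrm{ess}}(H)\subset[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:transversal}, the open cones
$U_\alpha=\{x:|\pi_\beta x|>\kappa|x|/2\text{ for all }\beta\ne\alpha\}$ cover
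the unit sphere. Multiplying a partition of unity on the sphere by a radial one,
we find for each $L>0$ smooth functions with $j_0^2+\sum_\alpha j_\alpha^2=1$ and
gradients bounded by $C/L$, where $j_0$ is supported in $B=\{|x|<2L\}$ and
$j_\alpha$ in $U_\alpha\cap\{|x|>L\}$. For large $L$ and $\beta\ne\alpha$ we have
$|V_\beta|\le CL^{-2}$ on the support of $j_\alpha$. Moreover
$-\Delta+V_\alpha\ge0$ on $L^2(X)$. Summing over all five functions $j$, we obtain
\[
Q[\psi]=\sum_jQ[j\psi]-\sum_j\int|\nabla j|^2\psi^2
\ge Q[j_0\psi]-CL^{-2}\norm{\psi}_2^2 .
\]
The operator defined by $Q$ on $H_0^1(B)$ has compact resolvent, so it has only
finitely many negative eigenvalues. Hence $Q[j_0\psi]\ge0$ for all $\psi$ in a
subspace of finite codimension. The min--max principle gives
$\inf\sigma_{\mathrm{ess}}(H)\ge-CL^{-2}$, and we let $L\to\infty$.
\end{proof}

\end{document}
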